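\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The tautological ring of a tropical Jacobian]
{The tautological ring of a tropical Jacobian has few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tautological ring of a tropical Jacobian modulo algebraic equivalence is generated by the cycles $W_d$, which answers a question of Gross and Shokrieh. The number of generators needed is unbounded, but in genus $g$ it is only $O(\sqrt{g\log g})$. Hence the tropical analog of Voisin's conjecture on the Beauville components of a general curve is false.
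\end{abstract}
\maketitle

\section{Introduction}
A theorem of Beauville \cite{Bea04} describes the cycles obtained from a complex curve $C$ of genus $g$ by adding, intersecting and multiplying by integers in its Jacobian. Modulo algebraic equivalence they form a ring generated by $W_1,\dots,W_{g-1}$. Gross and Shokrieh \cite[\S1.3]{GS} proposed to study the same ring for tropical curves and raised the question whether it has the same generators. We show that it does, and that for large $g$ most of them are redundant.

The number of generators is governed by the Beauville decomposition $C=\sum_s C_{(s)}$, in which multiplication by $k$ acts on $C_{(s)}$ as $k^{s+2}$. For complex curves Colombo and van Geemen \cite{CvG} proved that $C_{(s)}=0$ when $s\ge g/2$, and asked whether this is optimal for a very general curve. We call the positive answer, as formulated in \cite{Voi}, Voisin's conjecture. The case $s=1$ is Ceresa's theorem \cite{Cer}. Building on work of Ikeda \cite{Ike}, Voisin proved non-vanishing for $g\ge(s+1)(s+2)/2$.

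For tropical curves, $C_{(1)}$ has been studied by Zharkov \cite{Zha}, Ritter \cite{Rit}, and Amini, Corey and Monin \cite{ACM}. Multiplication by $k$ acts on their obstructions as $k^3$, so these cannot detect the higher components.

We prove three results. The tropical ring is minimally generated by $W_{g-1},\dots,W_{g-b}$, where $b$ is the number of non-zero components (Theorem \ref{thm:ring}). Every $C_{(s)}$ is non-zero for some explicit trivalent curve, as we show with a determinantal invariant (Theorem \ref{thm:nonzero}). Finally, $C_{(s)}=0$ on \emph{every} tropical curve of genus $g$ as soon as $s\ge 6\sqrt{g\log_2 3g}$ (Theorem \ref{thm:main}).

Thus the largest value of $b$ in genus at most $g$ lies between constant multiples of $\log g$ and $\sqrt{g\log g}$. We do not determine its exact order. We also claim no new vanishing for complex curves, since the cycles in our proof are not known to lift.

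\section{Tropical Jacobians and their cycles}
\subsection{The Jacobian}
A tropical curve is a finite connected metric graph without leaves. Let $C$ be one of genus $g\ge2$, with a base point $p_0$. We choose the vertex set so that there are no loops, and write $a_e$ for the length of an edge $e$.

For two paths in $C$ let $\la\gamma,\gamma'\ra$ be the signed length of their common part. Put
$$\Lambda=H_1(C,\Z),\qquad N=\Hom(\Lambda,\Z),\qquad V=\Hom(\Lambda,\R).$$
A path $\gamma$ gives a point $\bar\gamma=\la\,\cdot\,,\gamma\ra$ of $V$. This embeds $\Lambda$ in $V$ as a lattice, and the Jacobian is $J=V/\Lambda$ with the integral structure $N$ (see \cite{MZ}). The polarization is the inner product $Q$ on $V$ such that $Q(\bar\lambda,x)=x(\lambda)$ for $\lambda\in\Lambda$.

The Abel--Jacobi map $\mu:C\to J$ sends the end of a path $\gamma$ starting at $p_0$ to $\bar\gamma$. Its velocity along an oriented edge $e$ is the vector $v_e\in N$ whose value on a cycle $w$ is the coefficient $w(e)$.

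\subsection{Algebraic equivalence}
A cycle is a balanced polyhedral complex with rational slopes and weights in $\Q$. We use the intersection theory of smooth tropical varieties \cite{AR,All}, only for products of tori and curves (cf.\ \cite[\S3]{GS}). It provides an intersection product, a functorial push-forward and a functorial multiplicative pull-back, which satisfy the projection formula. The pull-back along a projection is the cross product, and taking the corner locus of a piecewise linear function commutes with pull-back. The usual calculus of correspondences follows from these properties. Our sign convention is that convex functions have effective corner loci.

\begin{definition}
For a tropical torus $Y$, the space $A(Y)$ is the space of cycles on $Y$ modulo the span of the differences of two fibers of a cycle on $Y\times S$, where $S$ is any tropical curve. Fibers are taken in the sense of tropical intersection.
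\end{definition}

The operations above descend to $A$, because they can be applied to a family and commute with taking fibers. We need two sources of equivalences.

First, any cycle $Z$ on $J$ is equivalent to its translates. Indeed, the image of $Z\times C$ under $(z,p)\mapsto(z+\mu(p),p)$ has fibers $Z+\mu(p)$, and $\mu(C)$ generates the group $J$. In particular a $0$-cycle is determined by its degree.

Second, the corner locus of a global piecewise linear function $\varphi$ with integral slopes is equivalent to zero. To see this take the corner locus of $\max(\varphi,\psi)$, where $\psi$ is such a function on a circle $S$ with values both below $\min\varphi$ and above $\max\varphi$.

Write $*$ for the Pontryagin product on $A(J)$, and $k_*$, $k^*$ for the maps induced by multiplication by $k\in\Z$. We denote the cycle $\mu_*C$ again by $C$ and put $W_d=C^{*d}/d!$.

\subsection{One-dimensional cycles}\label{sec:chains}
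By a \emph{chain} we mean a finite sum of oriented segments in $J$, each framed by a vector of $N_\Q$ parallel to it. Chains are additive under subdivision, linear in the framing, and change sign with the orientation. A weighted segment is the chain framed by its weight times its primitive direction.

For $u\in N_\Q$ and $a\in\R$ let $[u,a]$ be the segment from $0$ to $au$ framed by $u$. The group ring $\Q[J]$ acts on chains, and we write $T_x$ for translation by $x$. The balancing condition says that the $1$-cycles are the kernel of the $\Q[J]$-linear map
$$\partial[u,a]=(T_{au}-1)\otimes u\ \in\ \Q[J]\otimes N_\Q .$$

Every $1$-cycle comes from a \emph{balanced graph}. This is a finite graph without loops, with a point $x_p\in J$ for each vertex $p$ and a pair $(u_e,a_e)$ for each edge $e$ from $p$ to $q$. We require that $x_q=x_p+a_eu_e$ and that at each vertex the incoming and outgoing framings have equal sums. The cycle is $\sum_e T_{x_p}[u_e,a_e]$.

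An \emph{elementary deformation} is a family of balanced graphs, $0\le t\le t_0$, in which the graph and the framings are fixed, the $a_e$ vary continuously, and the vertices move as $x_p+tn_p$ with $n_p\in N_\Q$. In particular $n_q-n_p\in\Q u_e$ for every edge.

Any two fibers of a family of $1$-cycles are joined by a sequence of elementary deformations (cf.\ \cite[\S3.1]{Zha}). To see this, subdivide so that each cell of the family maps onto a vertex or an edge of $S$. Over an open edge the $1$-cells and $2$-cells of the family give the moving vertices and edges. The fiber over an end of the edge is the limit of the nearby fibers, since that point of $S$ has a local equation with slope $1$ on the given edge and slope $0$ on the others.

\subsection{The theta divisor}
Let $\theta$ be the class of the corner locus of
$$\vartheta(x)=\max_{\lambda\in\Lambda}\bigl(Q(\bar\lambda,x)-\tfrac12Q(\bar\lambda,\bar\lambda)\bigr).$$
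One has $\deg(\theta\cdot C)=g$ and $\deg\theta^g=g!$ by \cite{MZ} and \cite[Corollary B]{GS}.

The function $\vartheta(x)-\frac12Q(x,x)$ is periodic. So a linear relation between pull-backs of the quadratic form $Q$ under maps $(x_i)\mapsto\sum k_ix_i$ implies the same relation between the pull-backs of $\theta$ in $A(J^d)$. For example $k^*\theta=k^2\theta$. If $\Sigma:J\times J\to J$ is the addition, the class
$$L=\pr_1^*\theta+\pr_2^*\theta-\Sigma^*\theta$$
corresponds to $-Q(x,y)$, and hence is symmetric and bilinear.

\begin{lemma}\label{lem:diagonal}
Let $\Delta$ be the image of the diagonal of $C\times C$. Then
$$L\cdot(C\times C)=\Delta-C\times[0]-[0]\times C\quad\text{in }A(J\times J).$$
\end{lemma}
\begin{proof}
Let $\gamma,\gamma'$ be paths from $p_0$ to $p,q$, and regard $\la\gamma,\gamma'\ra$ as a multivalued function of $(p,q)$. It differs from $Q(\bar\gamma,\bar\gamma')$ by a single-valued function. So $L$ restricts on $C\times C$ to minus its corner locus, up to the corner locus of a global function.

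Make $p_0$ a vertex. On a product of distinct edges our function is affine. On the square of an edge it is an affine function plus the minimum of the two coordinates, so the diagonal has weight $-1$. As a function of $p$ its slopes are the coefficients of $\gamma'$. Thus, for $q$ inside an edge, the sum of its outgoing slopes is $1$ at $p_0$ and $0$ at the other vertices. By symmetry the corner locus is $p_0\times C+C\times p_0-\Delta$.
\end{proof}

\section{Generators of the tautological ring}
The \emph{tautological ring} $R(C)$ is the smallest subspace of $A(J)$ which contains $[0]$, $C$, $[J]$ and is closed under both products and all $k_*$, $k^*$. We regard it as an algebra under intersection. The components $C_{(s)}$ are defined in Lemma \ref{lem:components} below.

\begin{theorem}\label{thm:ring}
There is an integer $b=b(C)$ with $1\le b\le(g+1)/2$ such that $C_{(s)}\ne0$ exactly for $0\le s<b$. The classes $W_{g-1},\dots,W_{g-b}$ form a minimal system of generators of $R(C)$.
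\end{theorem}

We follow the Fourier transform argument of \cite{Bea04} (for the transform on tropical cohomology see \cite{GhS}). Beauville relates the $W_d$ to the $C_{(s)}$ by applying Grothendieck--Riemann--Roch to the Picard bundle. We replace this step by a generating function.

\subsection{Splines and Beauville components}
Fix a balanced graph with $n$ vertices, representing a cycle $Z$. Let $\cA$ be the ring of Laurent polynomials over $\Q$ in variables $X_p$, one for each vertex, and let $I\subset\cA$ be the ideal generated by the $X_p-1$. We let $X_p$ act on chains as $T_{x_p}$.

A \emph{spline} is a collection $f=(f_p)$ of elements of $\cA$ such that for every edge $e$ from $p$ to $q$ the quotient
$$f_e=\frac{f_q-f_p}{X_q/X_p-1}$$
lies in $\cA$. This is the multiplicative form of the condition in \cite{GKM}. Splines form an $\cA$-algebra $\cB$, in which $X=(X_p)$ is invertible. Put
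$$z(f)=\sum_e f_e\,[u_e,a_e].$$
Then $\partial z(f)=\sum_e(f_q-f_p)\otimes u_e=0$ by balancing, so $z(f)$ is a cycle. The map $z$ is $\cA$-linear. Since translates are equivalent, $z(I\cB)=0$ in $A(J)$.

\begin{lemma}\label{lem:components}
There are unique classes $Z_{(s)}\in A(J)$, $s\ge0$, which vanish for $s\ge n-1$ and satisfy $k_*Z=\sum_sk^{s+2}Z_{(s)}$ for all $k\in\Z$. One has $k_*Z_{(s)}=k^{s+2}Z_{(s)}$. Moreover, for $M\ge1$,
\begin{equation}\label{eq:difference}
z\bigl((X-1)^M\bigr)=\sum_{s\ge M-1}c_{M,s}\,Z_{(s)}\qquad\text{with all }c_{M,s}>0.
\end{equation}
\end{lemma}
\begin{proof}
We have $z(X^k)=\sum_eT_{kx_p}[u_e,ka_e]$, so $k_*Z=k\,z(X^k)$. The spline $\prod_p(X-X_p)$ is zero, and hence $(X-1)^n\in I\cB$. So the function $k\mapsto z(X^k)\in A(J)$ has vanishing $n$-th difference. It is therefore a polynomial of degree less than $n$, and it vanishes at $0$. Write it as $\sum_sk^{s+1}Z_{(s)}$.

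The second claim follows from $k_*l_*=(kl)_*$. The coefficient of $Z_{(s)}$ in $z((X-1)^M)$ is $\sum_k(-1)^{M-k}\binom Mk k^{s+1}$, the number of surjections from $s+1$ elements onto $M$ elements.
\end{proof}

\subsection{Intersections with $\theta$}
For a power series $f\in x^2\Q[[x]]$ put
$$\{f\}=\sum_s f^{(s+2)}(0)\,C_{(s)}.$$
Then $k_*C=\{E_k\}$, where $E_k=e^{kx}-1-kx$. For complex curves the following formula is due to Beauville \cite{Bea04} and Polishchuk \cite{Pol}.

\begin{lemma}\label{lem:theta}
With $\prod$ denoting the Pontryagin product,
$$\theta\cdot\prod_{i=1}^d\{f_i\}=g\sum_if_i''(0)\prod_{l\ne i}\{f_l\}-\sum_{i<j}\{f_i'f_j'\}*\prod_{l\ne i,j}\{f_l\}.$$
\end{lemma}
\begin{proof}
Both sides are multilinear and depend on finitely many Taylor coefficients, so we may take $f_i=E_{k_i}$. Then $\prod\{f_i\}$ is the image of $C^d$ under $(x_i)\mapsto\sum k_ix_i$. The pull-back of $\theta$ under this map is
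$$\sum_i k_i^2\pr_i^*\theta-\sum_{i<j}k_ik_j\pr_{ij}^*L .$$
Now apply the projection formula, the equality $\theta\cdot C=g[0]$ and Lemma \ref{lem:diagonal}. The result has the stated form because $E_k''(0)=k^2$ and $E_k'E_l'=kl(E_{k+l}-E_k-E_l)$.
\end{proof}

\begin{lemma}\label{lem:leading}
Let $k\ge1$. If $g<2k-1$, then $C_{(k-1)}=0$. If $g\ge2k-1$, then $(\theta^{g-k-1}\cdot W_{g-k})_{(k-1)}$ is $C_{(k-1)}$ times a non-zero number.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:theta} the Pontryagin exponential satisfies
$$\theta\cdot\exp_*\{f\}=\bigl(gf''(0)[0]-\tfrac12\{f'^2\}\bigr)*\exp_*\{f\}.$$
Define $y\in\Q[[\tau,x]]$ by $x=y+\tau(e^y-1)$, and $f\in x^2\Q[[\tau,x]]$ by $f'=e^y-1$, where the prime denotes $\partial/\partial x$. Implicit differentiation gives $\partial_\tau f=-\frac12f'^2$ and $f''(0)=1/(1+\tau)$. At $\tau=0$ we have $f=E_1$.

It follows that $G=(1+\tau)^g\exp_*\{f\}$ satisfies $\partial_\tau G=\theta\cdot G$, with initial value $\sum_dW_d$. So $G=e^{\tau\theta}\sum_dW_d$. Taking $1$-dimensional parts and multiplying by $\tau$, we get
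\begin{equation}\label{eq:series}
\sum_{d=1}^g\frac{\tau^d}{(d-1)!}\,(\theta^{d-1}\cdot W_d)_{(k-1)}=\tau(1+\tau)^gf^{(k+1)}(0)\;C_{(k-1)}.
\end{equation}
For $k=1$ the scalar on the right is $\tau(1+\tau)^{g-1}$, and we compare coefficients of $\tau^{g-1}$.

Let $k\ge2$ and put $\psi(y)=(e^y-1)/y-1=y/2+\cdots$. Then $x=y(1+\tau+\tau\psi)$ and $\tau f'=x-y$. By Lagrange inversion the scalar in \eqref{eq:series} equals
$$-(k-1)!\sum_{j=1}^{k-1}c_j\,\tau^j(1+\tau)^{g-k-j},\qquad c_j=\binom{-k}{j}\,[y^{k-1}]\psi^j,$$
where $[y^{k-1}]$ denotes the coefficient of $y^{k-1}$. Note that $c_{k-1}\ne0$.

If $g<2k-1$, this rational function has a pole at $\tau=-1$. The left side of \eqref{eq:series} is a polynomial, so $C_{(k-1)}=0$. If $g\ge 2k-1$, the sum over $j$ is a polynomial, and its coefficient of $\tau^{g-k}$ is
\[\sum_jc_j=[y^{k-1}](1+\psi)^{-k}=\operatorname{Res}_{y=0}\frac{dy}{(e^y-1)^k}=(-1)^{k-1}.\qedhere\]
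\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}}
\begin{proof}
By Lemma \ref{lem:theta} we have $\theta\cdot C_{(0)}=g[0]\neq0$, and for $s\ge1$ the class $\theta\cdot(C_{(1)}*C_{(s)})$ is $C_{(s+1)}$ times a non-zero number. So the non-zero components are $C_{(0)},\dots,C_{(b-1)}$ for some $b\ge1$. Lemma \ref{lem:leading} gives $b\le(g+1)/2$.

Define $\cF(\alpha)=\pr_{2*}(\pr_1^*\alpha\cdot e^L)$. Bilinearity of $L$ gives
$$\cF(\alpha*\beta)=\cF(\alpha)\cdot\cF(\beta),\qquad \cF(l_*\alpha)=l^*\cF(\alpha).$$
It also shows that replacing $\alpha$ by $l_*\alpha$ multiplies the term containing $L^j$ by $l^j$. So if $l_*\alpha=l^j\alpha$ for all $l$, only this term contributes to $\cF(\alpha)$.

Since $l_*[J]=l^{2g}[J]$, we get $\cF([J])=\kappa[0]$ with $\kappa=\deg L^{2g}/(2g)!$. The class $2L$ is the pull-back of $\pr_2^*\theta-\pr_1^*\theta$ under the isogeny $(x,y)\mapsto(x+y,x-y)$, and $\deg\theta^g\ne0$. Hence $\kappa\ne0$. The correspondence defining $\cF^2$ is $\Sigma^*\cF([J])$, so $\cF^2=\kappa\,(-1)_*$.

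Let $P\subset R(C)$ be the span of the Pontryagin monomials in the $C_{(s)}$, including $[0]$. It is stable under all $l_*$ and, by Lemma \ref{lem:theta}, under multiplication by $\theta$. It contains $C^{*g}$, which is a positive multiple of $[J]$ because the $v_e$ span $V$. So it contains $e^{-\theta}$. By the definition of $L$,
$$\cF(\alpha)=e^\theta\cdot\bigl((-1)_*(e^\theta\alpha)*e^{-\theta}\bigr).$$
Therefore $\cF(P)\subset P$, and the formula for $\cF^2$ gives $\cF(P)=P$.

It follows that $P$ is the algebra generated under intersection by the classes $\pi_k=\cF(C_{(k-1)})$, $1\le k\le b$. The class $\pi_k$ is non-zero, has codimension $k$, and satisfies $l^*\pi_k=l^{k+1}\pi_k$. So $P$ is closed under all the operations, and $P=R(C)$.

On a monomial of codimension $k$ with $m$ factors $\pi_i$, the map $l^*$ acts as $l^{k+m}$. So $\pi_k$ is not a polynomial in $\pi_1,\dots,\pi_{k-1}$, and these generators are minimal. For $k\le b$ write
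$$W_{g-k}=c\,\pi_k+(\text{monomials with at least two factors}).$$
We must show that $c\ne0$. The product of a monomial with $m$ factors and $\theta^{g-k-1}$ is a $1$-cycle on which $l_*$ acts as $l^{k-m+2}$, because $l_*l^*=l^{2g}$. Thus
$$(\theta^{g-k-1}\cdot W_{g-k})_{(k-1)}=c\,\theta^{g-k-1}\cdot\pi_k .$$
The left side is non-zero by Lemma \ref{lem:leading}.
\end{proof}

\section{Determinants and non-zero components}
Fix $s\ge1$. We use the cube-connected cycles of \cite{PV} with each rung tripled. The graph $G_s$ has vertices $(\sigma,i)$ with $\sigma\in\{0,1\}^s$ and $i\in\Z/3s$. For each $\sigma$ there is a circle, formed by edges $e(\sigma,i)$ from $(\sigma,i-1)$ to $(\sigma,i)$.

For $1\le j\le s$ call the indices $3j-2,\,3j-1,\,3j$ the $j$-th \emph{block}. Suppose $i$ is in the $j$-th block and $\sigma'$ is obtained from $\sigma$ by changing $\sigma_j$ from $0$ to $1$. Then there is an edge from $(\sigma,i)$ to $(\sigma',i)$, called a \emph{rung of type $j$}. The graph $G_s$ is trivalent, of genus $3s\,2^{s-1}+1$.

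\begin{theorem}\label{thm:nonzero}
Let $C$ have underlying graph $G_s$ and edge lengths linearly independent over $\Q$. Then $C_{(s)}\ne0$ in $A(J)$, that is, $b(C)>s$.
\end{theorem}

Zharkov \cite{Zha} detected the Ceresa cycle by a $3\times3$ determinant, which vanishes along a deformation because the framing is tangent to it. We use the same principle with determinants of size $s+2$. The extra columns come from $\Q$-linear functionals on $\R$, which play the part of the tangent vectors to moduli in Voisin's infinitesimal invariant \cite{Voi}.

\subsection{The invariant}
For $w\in H_1(C,\Q)$ and a $\Q$-linear map $\xi:\R\to\Q$, define a $\Q$-linear function on $V$ by $(w,\xi)(x)=\xi(x(w))$. Its restriction to $\Lambda$ is the class of the cochain
$$\xi w:\ e\mapsto\xi(a_e)\,w(e).$$
We say that $\xi$ \emph{kills} $w$ if this cochain is a coboundary. In that case $(w,\xi)$ is a function on $J$.

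Suppose that each of $\xi_1,\dots,\xi_s$ kills each of $w_0,\dots,w_s$. For $u\in N_\Q$ and $x\in J$ consider the columns of height $s+1$
$$\hat u=\bigl(u(w_i)\bigr)_{i},\qquad x^j=\bigl((w_i,\xi_j)(x)\bigr)_{i},$$
and put
$$D(x,u)=\det(\hat u,x^1,\dots,x^s).$$
Moving $x$ by $au$ adds $\xi_j(a)\hat u$ to $x^j$. So $D$ is constant along a framed segment. It is also linear in $u$. Hence replacing the framings of a tropical $1$-cycle $Z$ by the numbers $D(x,u)$ gives an ordinary $1$-cycle. Let
$$\delta(Z)\in H_1(J,\Q)=\Lambda_\Q\subset V$$
be its class. The map $\delta$ is linear, and $\delta(k_*Z)=k^{s+2}\delta(Z)$.

\begin{lemma}\label{lem:invariant}
Let $\eta:\Lambda_\Q\to\Q$ be linear. Suppose that for each $j=1,\dots,s$ there are $w_j'$ and $\xi_j'$ such that
\begin{enumerate}
\item $\xi_i$ kills $w_j'$ for all $i\ne j$;
\item $\xi_j'$ kills $w_0,\dots,w_s$;
\item $(w_j',\xi_j')$ restricts to $\eta$ on $\Lambda$.
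\end{enumerate}
Then $\eta(\delta(Z))$ depends only on the class of $Z$ in $A(J)$.
\end{lemma}
\begin{proof}
By Section \ref{sec:chains} it suffices to consider an elementary deformation $Z_t$. At a vertex $p$ the column $x^j$ becomes $x_p^j+\xi_j(t)\hat n_p$. Therefore
$$D(x_p+tn_p,u)=D(x_p,u)+\sum_j\xi_j(t)D_j(p,u),$$
where $D_j$ is the determinant with $x_p^j$ replaced by $\hat n_p$. The maps of the graph to $J$ for different $t$ are homotopic. So
$$\delta(Z_t)-\delta(Z_0)=\sum_j\xi_j(t)\alpha_j,$$
where $\alpha_j$ is the class of the cycle on $Z_0$ with coefficients $D_j(p,u_e)$. We show that $\eta(\alpha_j)=0$.

Put $w_{s+1}=w_j'$ and add the corresponding row to the matrix defining $D_j$. This is possible by (1), since the column $x^j$ no longer occurs. Let $M_r(p,u)$ be the minor obtained by deleting the row $r$, for $0\le r\le s+1$.

Between the ends of an edge $e$, every column other than the framing changes by a multiple of the framing column. So $M_r(e)=M_r(p,u_e)$ does not depend on the choice of the end $p$. By balancing, these numbers are the coefficients of a cycle. Its class is
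$$\beta_r=\sum_eM_r(e)\,a_eu_e\in\Lambda_\Q,$$
and $\beta_{s+1}=\alpha_j$.

The square matrix of size $s+2$ obtained by repeating the framing column is singular. Expanding its determinant gives $\sum_r(-1)^rM_r(e)\,u_e(w_r)=0$. Multiply by $\xi_j'(a_e)$ and sum over the edges of $Z_0$:
$$\sum_{r=0}^{s+1}(-1)^r\,(w_r,\xi_j')(\beta_r)=0.$$
The terms with $r\le s$ vanish by (2). The last term is $\pm\eta(\alpha_j)$ by (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonzero}}
\begin{proof}
Since the lengths are independent, the values $\xi(a_e)$ of a functional can be prescribed freely. In the following table a triple lists the values at the three indices of the $j$-th block, and all values on other edges are zero.
$$\begin{array}{c|cc}
 & \text{edges } e(\sigma,i) & \text{rungs of type } j\\ \hline
w_j & (-1)^{\sigma_j}(0,1,2) & (-1,-1,2)\\
w_j' & (-1)^{\sigma_j}(0,0,1) & (0,-1,1)\\
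\xi_j & (0,0,0) & (-1,-1,\tfrac12)\\
\xi_j' & (-1)^{\sigma_j}(1,-2,1) & (0,0,0)
\end{array}$$
Both $w_j$ and $w_j'$ are cycles. Let $w_0$ be the sum of all the circles with the signs $(-1)^{\sigma_1+\dots+\sigma_s}$. Let $\eta$ be the winding number of the projection of $G_s$ to the circle with vertex set $\Z/3s$.

The cochain $\xi_jw_j$ is the coboundary of the function $\sigma_j$. The cochains $\xi_jw_i$ and $\xi_jw_i'$ with $i\ne j$ are zero. So $\delta$ is defined and (1) holds.

The cochains $\xi_j'w_0$ and $\xi_j'w_j$ are supported on the circle edges of the $j$-th block, with values $\pm(1,-2,1)$ and $(0,-2,2)$. In both cases the values sum to zero and do not depend on $\sigma_j$. So their partial sums agree at the two ends of every rung, and they are coboundaries. The remaining $\xi_j'w_i$ are zero, which proves (2). The cochain $\xi_j'w_j'$ is $1$ on the edges $e(\sigma,3j)$ and zero elsewhere, which proves (3).

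Take $p_0$ to be a vertex of the circle $\sigma=0$. At the image of $(\sigma,i)$, the column $x^j$ has the entry $\sigma_j$ in row $j$ and zeros elsewhere. So the coefficient of an edge $e$ at this vertex in $\delta(C)$ is $w_0(e)\,\sigma_1\cdots\sigma_s$. Thus $\delta(C)$ is, up to sign, the single circle $\sigma=(1,\dots,1)$, and $\eta(\delta(C))=\pm1$.

By Lemma \ref{lem:invariant} the map $\eta\circ\delta$ is defined on classes in $A(J)$. It is homogeneous of degree $s+2$, so it vanishes on $C_{(t)}$ for $t\ne s$. Hence $C_{(s)}\ne0$.
\end{proof}

\section{Separators, balls and curves of large genus}
We return to splines, now on the graph of an arbitrary curve $C$. For a set $K$ of vertices put
$$\Pi_K=\prod_{p\in K}(X-X_p).$$
This spline vanishes on $K$ and is congruent to $(X-1)^{|K|}$ modulo $I\cB$. Suppose every edge leaving a set $U$ of vertices ends in $K$. Then the product $1_U\Pi_K$ with the indicator function of $U$ is again a spline.

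\begin{proposition}\label{prop:treewidth}
If the graph of $C$ has treewidth $w$, then $C_{(s)}=0$ for $s\ge w$.
\end{proposition}
\begin{proof}
Take a rooted tree decomposition whose bags $B_\nu$ have at most $M=w+1$ vertices. Let $K_\nu$ be the intersection of $B_\nu$ with the parent bag, taken to be empty for the root. Let $U_\nu$ consist of the vertices outside $K_\nu$ which lie in $B_\nu$ or in a bag below it. Every edge leaving $U_\nu$ ends in $K_\nu$, so
$$f_\nu=1_{U_\nu}\Pi_{K_\nu}(X-1)^{M-|K_\nu|}$$
is a spline. The set $U_\nu\setminus B_\nu$ is the disjoint union of the $U_{\nu'}$ over the children $\nu'$ of $\nu$. Hence modulo $I\cB$
$$f_\nu\equiv1_{U_\nu}\Pi_{B_\nu}(X-1)^{M-|B_\nu|}\equiv\sum_{\nu'}f_{\nu'}.$$
By induction from the leaves, every $f_\nu$ lies in $I\cB$. At the root this says that $(X-1)^M\in I\cB$, and we apply \eqref{eq:difference}.
\end{proof}

Treewidth can be proportional to the genus, so we need a second way to dispose of a part of the graph. Call a cycle \emph{small} if it is a sum of at most $48$ framed segments. Let $\cN$ be the span of the small cycles; it is stable under translations. A small cycle comes from a balanced graph with at most $96$ vertices, so by Lemma \ref{lem:components}
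\begin{equation}\label{eq:small}
Z_{(s)}=0\qquad\text{for }Z\in\cN\text{ and }s\ge95.
\end{equation}
In what follows, distance is measured by the number of edges.

\begin{proposition}\label{prop:ball}
Let $f$ be a spline. Suppose that the vertices where $f\ne0$, and all their neighbors, are within distance $r$ of a vertex $o$. Then
$$z\bigl(f\cdot(X/X_o-1)^{2r+3}\bigr)\in\cN.$$
\end{proposition}
\begin{proof}
We first construct chains with prescribed boundaries. For a pair $y=(u,a)$ write $T_y=T_{au}$. For $\beta\in N_\Q$ put
$$H_y(\beta)=(T_y-1)\bigl([u+\beta,a]-T_{a\beta}[u,a]-T_y[\beta,a]\bigr)-(T_{a\beta}-1)[u,a].$$
The expression in large parentheses has boundary $(T_y-1)\otimes\beta+(T_{a\beta}-1)\otimes u$. So
$$\partial H_y(\beta)=(T_y-1)^2\otimes\beta .$$
The chain $H_y(\beta)$ has eight segments. Hence it is linear in $\beta$ modulo $\cN$. For any $y'=(u',a')$ we also have, modulo $\cN$,
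\begin{align}
(T_y-1)^2[u',a']&\equiv(T_{y'}-1)H_y(u'),\label{eq:first}\\
(T_{y'}-1)^2H_y(\beta)&\equiv(T_y-1)^2H_{y'}(\beta).\label{eq:second}
\end{align}
Indeed, in each case the difference has zero boundary and at most $48$ segments.

Take a list of pairs $y_1,\dots,y_k$, with repetitions allowed. Let the polynomial ring $\Q[t_1,\dots,t_k]$ act on chains by $t_i\mapsto T_{y_i}$. Let $\mathfrak m$ be the ideal generated by the $t_i-1$, and $\mathfrak a$ the ideal generated by their squares. Then $\mathfrak m^{k+1}\subset\mathfrak a$. For $\Phi=\sum_i\Phi_i\,(t_i-1)^2\in\mathfrak a$ put
$$h(\Phi,\beta)=\sum_i\Phi_iH_{y_i}(\beta)\pmod{\cN}.$$
The $(t_i-1)^2$ form a regular sequence, so the relations between them are generated by the trivial ones. By \eqref{eq:second}, $h$ is therefore well defined. It is linear in $\beta$, linear in $\Phi$ over the polynomial ring, and unchanged when the list is enlarged. By \eqref{eq:first},
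\begin{equation}\label{eq:homotopy}
\Phi\cdot[u',a']\equiv(T_{y'}-1)\,h(\Phi,u')\qquad\text{for }\Phi\in\mathfrak a.
\end{equation}

Now let $m=2r+3$ and $F=(X/X_o-1)^m$. For each vertex $p$ within distance $r$ of $o$, fix a path from $o$ to $p$ with at most $r$ edges. Its steps form a list of pairs $(\pm v_e,a_e)$. Let $\omega_p$ be the product of the corresponding variables, and put
$$h_p(\beta)=h\bigl((\omega_p-1)^m,\beta\bigr).$$

Consider an edge $e$ from $p$ to $q$ with both ends within distance $r$ of $o$. Take separate variables for the two paths, and one more variable $t$ for $(v_e,a_e)$. There are at most $2r+1$ variables, so $\mathfrak m^{m-1}\subset\mathfrak a$. We can write
\begin{align*}
(t\omega_p-1)^m-(\omega_p-1)^m&=(t-1)\Psi,\\
(t\omega_p-1)^m-(\omega_q-1)^m&=(t\omega_p-\omega_q)\Psi'
\end{align*}
with $\Psi,\Psi'\in\mathfrak m^{m-1}$. The polynomial $\Psi$ acts on chains as $F_e$. The polynomial $t\omega_p-\omega_q$ acts as zero, because both monomials translate by $\mu(q)-\mu(o)$. Applying $h$ to the two identities and using \eqref{eq:homotopy}, we obtain
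$$F_e\,[v_e,a_e]\equiv h\bigl((t\omega_p-1)^m,v_e\bigr)-h_p(v_e)\equiv h_q(v_e)-h_p(v_e).$$
By \eqref{eq:homotopy} we also have $F_q\,[v_e,a_e]\equiv(X_q/X_p-1)\,h_q(v_e)$. Since $(fF)_e=f_pF_e+f_eF_q$, it follows that
$$(fF)_e\,[v_e,a_e]\equiv f_q\,h_q(v_e)-f_p\,h_p(v_e).$$

Sum this over the edges having an end where $f\ne0$. The left sides add up to $z(fF)$. The right sides cancel at each vertex, by balancing and the linearity of $h_p$.
\end{proof}

\begin{remark}
Take $f=1$ and use \eqref{eq:difference} and \eqref{eq:small}. We find that if the graph has radius $r$, then $C_{(s)}=0$ for $s\ge\max(2r+2,95)$. The graph $G_s$ has radius at most $6s$, so by Theorem \ref{thm:nonzero} this bound is optimal up to a constant factor.
\end{remark}

Every graph can be cut into pieces of small radius by removing few vertices. This gives the general bound.

\begin{theorem}\label{thm:main}
Let $C$ be any tropical curve of genus $g\ge2$. Then $C_{(s)}=0$ in $A(J)$ for all $s\ge6\sqrt{g\log_23g}$. Consequently $R(C)$ is generated by the classes $W_{g-k}$ with $k\le6\sqrt{g\log_23g}+1$.
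\end{theorem}
\begin{proof}
For $g\le100$ the bound exceeds $g/2$, and Theorem \ref{thm:ring} applies. Let $g>100$. We can choose a vertex set with at most $n=3g$ elements, consisting of the branch points and one point on each loop. Put $\varepsilon=\sqrt{2\log_2n/n}$, so that $\varepsilon\le1$.

We use the ball-growing argument of \cite{Awe}. Pick a vertex $o$, and let $B_\rho$ be the set of vertices within distance $\rho$ of it. Take the least $\rho$ with $|B_{\rho+1}|\le(1+\varepsilon)|B_\rho|$. Then $n\ge(1+\varepsilon)^\rho\ge2^{\varepsilon\rho}$. Call $B_\rho$ a piece with center $o$, put $B_{\rho+1}\setminus B_\rho$ into a set $K$, delete $B_{\rho+1}$, and repeat in the remaining graph.

At the end $|K|\le\varepsilon n$, and no edge joins two different pieces. Each piece $U$, together with its neighbors, lies within distance $r=\lfloor\varepsilon^{-1}\log_2n\rfloor+1$ of its center $o(U)$.

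Let $M=|K|+2r+3$. Each $1_U\Pi_K$ is a spline, and their sum is $\Pi_K$. So
$$(X-1)^M\equiv\sum_U1_U\Pi_K\cdot(X/X_{o(U)}-1)^{2r+3}\pmod{I\cB}.$$
By Proposition \ref{prop:ball}, the cycle $z((X-1)^M)$ is algebraically equivalent to an element of $\cN$. Comparing \eqref{eq:difference} with \eqref{eq:small}, we get $C_{(s)}=0$ for $s\ge\max(M-1,95)$. Finally,
$$M\le\varepsilon n+2\varepsilon^{-1}\log_2n+5=\sqrt{24\,g\log_23g}+5 .$$
For $g>100$ both this number and $95$ are less than $6\sqrt{g\log_23g}$. The statement about generators follows from Theorem \ref{thm:ring}.
\end{proof}

In particular, for $g\ge2000$ the component with $s=\lfloor(g-1)/2\rfloor$ vanishes on all tropical curves of genus $g$, whatever their edge lengths. So Voisin's conjecture does not carry over to tropical curves.

\end{document}
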